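\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Sm}{\mathcal S}
\newcommand{\Pw}{\mathcal P}
\newcommand{\Pf}{\mathcal P_f}
\newcommand{\PcS}{\mathcal P_c\mathcal S}
\newcommand{\PfcS}{\mathcal P_{fc}\mathcal S}
\newcommand{\Th}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\Rp}{\mathbb R^+}
\newcommand{\Bool}{\mathbb B}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cv}[1]{\overline{#1}}
\newcommand{\ch}{\mathfrak c}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\Sup}{\bigsqcup}
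\DeclareMathOperator{\supp}{supp}

\title{Convexity and Weak Distributive Laws over Arbitrary Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonchi and Santamaria proved that, for a positive semifield, the canonical weak distributive law of the powerset monad over the semimodule monad is a convex closure. We show that this holds exactly for the semirings without zero divisors in which every pair of weights can be normalised. We also find the exact range of their weak lifting and of their two algebraic presentations. Finally, we classify the weak distributive laws of the \emph{finite} powerset monad over the semimodule monad of an arbitrary semiring. There are at most two, and for a semifield there is one if and only if $1+1=1$. This settles a problem that they left open.
\end{abstract}

\maketitle

\section*{Introduction}

Convex sets appear whenever a nondeterministic choice is combined with a weighted one. They model systems with nondeterminism and probability~\cite{BSV,GP}, and Jacobs~\cite{Jac} used them with more general weights. Their origin can be seen in Table~\ref{tab:axioms}, whose axioms relate the join of a semilattice to the operations of a semimodule over a semiring $S$. These axioms make sums and scalar multiples monotone, so whenever $a+b=\lambda$ we have
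\begin{equation}\label{eq:intro}
ax+by\;\le\;a(x\sqcup y)+b(x\sqcup y)\;=\;\lambda(x\sqcup y)\;=\;\lambda x\sqcup\lambda y.
\end{equation}
For $\lambda=1$ this says that a join absorbs convex combinations. For other values of $\lambda$ it may say more. Over the non-negative reals $\Rp$ it does not, because $ax+by$ lies on the segment from $\lambda x$ to $\lambda y$. Over $\N$ it does: $x+y$ is not a convex combination of $2x$ and $2y$ with natural coefficients.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|ll|ll|}
\hline
\multicolumn{4}{|c|}{Finite joins}\\ \hline
(D1)&$\lambda\bot=\bot$ for $\lambda\ne0$&(D3)&$\lambda(x\sqcup y)=\lambda x\sqcup\lambda y$\\
(D2)&$x+\bot=\bot$&(D4)&$x+(y\sqcup z)=(x+y)\sqcup(x+z)$\\ \hline\hline
\multicolumn{4}{|c|}{Arbitrary joins}\\ \hline
(J1)&$\Sup U+\Sup V=\Sup(U+V)$&(J2)&$\lambda\Sup U=\Sup\lambda U$ for $\lambda\ne0$\\ \hline
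\end{tabular}
\medskip
\caption{The distributivity axioms of~\cite{BS}.}\label{tab:axioms}
\end{table}

Bonchi and Santamaria~\cite{BS} studied this interaction through weak distributive laws in the sense of Garner~\cite{Gar}. Let $\Pw$ be the powerset monad and $\Sm$ the monad of $S$-semimodules. Their main theorem assumes that $S$ is a positive semifield. It states that the canonical weak distributive law $\delta\colon\Sm\Pw\to\Pw\Sm$ is given by
\begin{equation}\label{eq:main}
\delta(\Phi)=\cv{\ch(\Phi)},
\end{equation}
the convex closure of the combinations obtained by choosing one element from each set in $\Phi$. They deduce a description of the weak lifting of $\Pw$, and show that Table~\ref{tab:axioms} presents the monads $\PcS$ of convex sets and $\PfcS$ of finitely generated convex sets. They note that~\eqref{eq:main} fails for $\N$, and ask whether there is a weak distributive law $\Sm\Pf\to\Pf\Sm$ for the finite powerset monad $\Pf$.

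We give necessary and sufficient conditions for each of these statements, with no standing hypothesis on the semiring. Call $S$ \emph{left normalisable} if every pair $(a,b)$ has the form $(s\lambda,t\lambda)$ with $\lambda=a+b$ and $s+t=1$. Our first result is that~\eqref{eq:main} defines a weak distributive law if and only if $S$ is left normalisable and has no zero divisors (Theorem~\ref{thm:main}). This brings in bounded chains, the Viterbi semiring and the tropical natural numbers, among others.

The same condition is necessary and sufficient for either half of Table~\ref{tab:axioms} to present convex sets (Theorem~\ref{thm:exactpres} and Corollary~\ref{cor:finpres}). The description of the weak lifting requires the mirror-image condition instead (Theorem~\ref{thm:lift}), and the two differ for non-commutative semirings. Outside this range, a change of one axiom yields a presentation for every semiring that has a canonical law (Theorem~\ref{thm:pres}). We also determine when the finitely generated convex sets form a submonad, and present it whenever they do (Theorem~\ref{thm:fin}).

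Our second main result answers the question about $\Pf$ for all semirings (Theorem~\ref{thm:class}). Only two weak distributive laws $\Sm\Pf\to\Pf\Sm$ are possible:
\begin{itemize}
\item the restriction of the canonical law, which is available when that law exists and each element of $S$ is a sum of two elements in only finitely many ways;
\item the law that replaces each finite set by the sum of its elements, which is available when $1+1=1$.
\end{itemize}
In particular there is none for $\Rp$, and the only semifield for which $\PfcS$ comes from such a law is the Boolean one. Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite{GHNSW} recently proved that an accessible functor has at most one distributive law over the full powerset monad. Their argument takes more copies of a point than an element of the functor can use, which requires infinite sets in the case of $\Sm$. Uniqueness does fail for $\Pf$, and we argue differently: we show that every weak distributive law is additive, and then that it is determined by its value on the empty set.

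\subsection*{Notation}
Semirings satisfy $0\ne1$ and need not be commutative. A semifield is a semiring whose non-zero elements are invertible, and $\Bool$ is the Boolean semifield. Semimodules are left semimodules. For subsets $U,V$ of a semimodule we put
\[
U+V=\{u+v\mid u\in U,\ v\in V\},\qquad \lambda U=\{\lambda u\mid u\in U\}.
\]
An empty sum of subsets is $\{0\}$. The image of $U$ under $f$ is written $f[U]$.

\section{Weak Distributive Laws}

We collect the general theory that will be used. Let $T$ and $K$ be monads on sets.

\begin{defi}[\cite{Gar}]
A \emph{weak distributive law} of $K$ over $T$ is a natural transformation $\delta\colon TK\to KT$ such that
\begin{align}
\delta\circ T\eta^K&=\eta^KT,\tag{W1}\label{W1}\\
\delta\circ T\mu^K&=\mu^KT\circ K\delta\circ\delta K,\tag{W2}\label{W2}\\
\delta\circ\mu^TK&=K\mu^T\circ\delta T\circ T\delta.\tag{W3}\label{W3}
\end{align}
\end{defi}

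We write $r\colon X\kto Y$ for a Kleisli arrow $r\colon X\to KY$, and put $\widehat r=\delta_Y\circ Tr\colon TX\kto TY$. By naturality, \eqref{W1} and~\eqref{W2}, the assignment $r\mapsto\widehat r$ preserves Kleisli composition and agrees with $T$ on functions.

A \emph{$\delta$-algebra} is a set $M$ with a $T$-algebra structure $a$ and a $K$-algebra structure $b$ such that
\begin{equation}\label{eq:pentagon}
a\circ Tb=b\circ Ka\circ\delta_M.
\end{equation}

\begin{thm}[{\cite[Proposition 13 and Lemma 14]{Gar}; see also~\cite{Boh}}]\label{thm:garner}
Let $\delta\colon TK\to KT$ be a weak distributive law and $(M,a)$ a $T$-algebra. The map $\cl=Ka\circ\delta_M\circ\eta^T_{KM}$ is an idempotent on $KM$. Its set of fixed points $\widetilde KM$ is a $\delta$-algebra under the restrictions of $\cl\circ Ka\circ\delta_M$ and $\cl\circ\mu^K_M$. This construction gives a monad $\widetilde K$ on $T$-algebras, the \emph{weak lifting}. The \emph{composite monad} sends $X$ to the free $\delta$-algebra $\widetilde KTX$, and its algebras are the $\delta$-algebras.
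\end{thm}

\section{Powersets and Semimodules}

\subsection{The monads}
From now on $K$ is $\Pw$ or $\Pf$. Both contain the empty set, and their algebras are the complete semilattices and the semilattices with bottom, respectively. The monad $T$ is $\Sm$, where $\Sm X$ is the free $S$-semimodule on $X$. We view its elements as finitely supported functions or as linear combinations, and regard $X$ as a subset of $\Sm X$. When a generator $A$ is itself a set or a combination, we write it as $\gen A$. The \emph{weight} of $\phi\in\Sm X$ is $\sum_x\phi(x)$.

For a subset $U$ of a semimodule and $\lambda\in S$, let
\[
\lambda*U=\Bigl\{\sum_{j=1}^n t_ju_j\ \Bigm|\ n\ge0,\ u_j\in U,\ \sum_{j=1}^n t_j=\lambda\Bigr\}.
\]
The \emph{convex closure} of $U$ is $\cv U=1*U$. The set $U$ is \emph{convex} if $U=\cv U$, and \emph{finitely generated} if it is the convex closure of a finite set. Note that $\lambda*\emptyset=\emptyset$ for $\lambda\neq0$.

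\begin{lem}\label{lem:basic}
The set $\lambda*U$ is convex, $h[\lambda*U]=\lambda*h[U]$ for every linear map $h$, and $\cv{U+V}=\cv U+\cv V$.
\end{lem}
\begin{proof}
The first two claims and the inclusion $\cv{U+V}\subseteq\cv U+\cv V$ are immediate. If $\sum_is_i=\sum_jt_j=1$, then $\sum_{i,j}s_it_j=1$ and
$\sum_is_iu_i+\sum_jt_jv_j=\sum_{i,j}s_it_j(u_i+v_j)$.
This gives the other inclusion.
\end{proof}

\subsection{Admissible semirings}
The set of \emph{decompositions} of $\lambda$ is
\[
\Delta(\lambda)=\{(a,b)\in S^2\mid a+b=\lambda\}.
\]
It equals $\lambda*\{x,y\}$ when $S^2$ is identified with $\Sm\{x,y\}$. Table~\ref{tab:props} expresses in these terms four conditions studied by Clementino, Hofmann and Janelidze~\cite{CHJ}. In the last two, the inclusion $\supseteq$ always holds. We call $S$ \emph{admissible} if it satisfies all four.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
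\begin{tabular}{|l|l|}
\hline
Positive&$\Delta(0)=\{(0,0)\}$\\ \hline
No zero divisors&$\lambda\kappa=0$ implies $\lambda=0$ or $\kappa=0$\\ \hline
Refinable&$\Delta(\lambda+\kappa)=\Delta(\lambda)+\Delta(\kappa)$\\ \hline
(E)&$\Delta(\lambda\kappa)=\lambda*\Delta(\kappa)$\\ \hline
\end{tabular}
\medskip
\caption{The conditions defining an admissible semiring.}\label{tab:props}
\end{table}

\begin{thm}[{\cite[Theorem 3.1]{BS}, building on~\cite{CHJ,Gar}}]\label{thm:canonical}
If $S$ is admissible, there is a weak distributive law $\delta\colon\Sm\Pw\to\Pw\Sm$, called \emph{canonical}, such that $\phi\in\delta_X(\Phi)$ if and only if $\Phi$ and $\phi$ are the two marginals of some $\psi\in\Sm\{(A,x)\mid x\in A\subseteq X\}$.
\end{thm}

Each row $\psi(A,-)$ is a combination of elements of $A$ of weight $\Phi(A)$, and the rows can be chosen independently. Hence
\begin{equation}\label{eq:can}
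\delta_X\Bigl(\sum_i\lambda_i\gen{A_i}\Bigr)=\sum_i\lambda_i*A_i.
\end{equation}
Zero coefficients and repeated sets are allowed here. Indeed, positivity gives $0*A=\{0\}$, and repeated use of refinability gives $(\lambda+\kappa)*A=\lambda*A+\kappa*A$.

\section{The Canonical Law as a Convex Closure}

For $\Phi\in\Sm\Pw X$, the set of choices considered in~\cite{BS} is
\[
\ch(\Phi)=\Bigl\{\sum_{A\in\supp\Phi}\Phi(A)\,u_A\ \Bigm|\ u_A\in A\Bigr\}=\sum_{A\in\supp\Phi}\Phi(A)A.
\]
The maps $\gamma_X(\Phi)=\cv{\ch(\Phi)}$ make sense for every semiring.

\begin{defi}
A semiring is \emph{left normalisable} if every element of every $\Delta(\lambda)$ has the form $(s\lambda,t\lambda)$ with $s+t=1$. It is \emph{right normalisable} if the same holds with $(\lambda s,\lambda t)$.
\end{defi}

The pairs $(\lambda,0)$ and $(0,\lambda)$ always have both forms, so only pairs with non-zero entries need checking.

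\begin{thm}\label{thm:main}
For any semiring $S$, the following are equivalent.
\begin{enumerate}
\item $S$ is left normalisable and has no zero divisors.
\item $S$ is admissible and its canonical law is $\gamma$.
\item $\gamma\colon\Sm\Pw\to\Pw\Sm$ is a weak distributive law.
\end{enumerate}
\end{thm}

\begin{exa}
The following semirings are normalisable on both sides and have no zero divisors. The first item recovers~\cite[Theorem 3.5]{BS}.
\begin{itemize}
\item Positive semifields, by dividing by $a+b$ on the appropriate side.
\item Bounded chains with $\max$ and $\min$. For $a\ge b$, take $(s,t)=(1,b)$.
\item The Viterbi semiring $([0,1],\max,\cdot)$. For $a\ge b>0$, take $(s,t)=(1,b/a)$. The tropical semiring $(\N\cup\{\infty\},\min,+)$ is treated in the same way.
\item $(\N,\gcd,\cdot)$, by dividing by $\gcd(a,b)$.
\item The real rational functions of $\varepsilon$ that are non-negative and bounded for small $\varepsilon>0$. Here $a/(a+b)$ again belongs to the semiring. Addition is cancellative, and $\varepsilon$ is not invertible.
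\end{itemize}
\end{exa}

\begin{exa}\label{ex:ordinals}
Take the ordinals below $\omega^2$ together with an absorbing top element $\infty$. Use $\min$ as addition and ordinal sum as multiplication. This semiring has no zero divisors. It is right normalisable, because $\alpha\le\beta$ implies $\beta=\alpha+\tau$ for some $\tau$. It is not left normalisable, because the pair $(1,\omega)$ would need $\tau+1=\omega$. Its opposite is left normalisable but not right normalisable.
\end{exa}

\subsection*{Proof of Theorem~\ref{thm:main}}
We treat both sides together, for use in the next section.

\begin{lem}\label{lem:norm}
A left or right normalisable semiring is positive, refinable and satisfies \emph{(E)}. Moreover, for $\lambda\ne0$ and every subset $U$ of a semimodule,
\[
\lambda*U=\cv{\lambda U}\ \text{ in the left case},\qquad
\lambda*U=\lambda\cv U\ \text{ in the right case}.
\]
\end{lem}
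\begin{proof}
Positivity is the case $\lambda=0$ of the definition. In the left case, refinability and (E) follow from
\begin{align*}
(s(\lambda+\kappa),t(\lambda+\kappa))&=(s\lambda,t\lambda)+(s\kappa,t\kappa),\\
(s\lambda\kappa,t\lambda\kappa)&=s\lambda\,(\kappa,0)+t\lambda\,(0,\kappa).
\end{align*}
In the right case they follow from the mirror image of the first identity and from $(\lambda\kappa s,\lambda\kappa t)=\lambda\,(\kappa s,\kappa t)$.

Let $S$ be left normalisable. We claim that if $a_1+\dots+a_n=\lambda$ with $n\ge1$, then $a_j=s_j\lambda$ for some $s_j$ of sum $1$. This is clear for $n=1$. Otherwise put $\kappa=a_2+\dots+a_n$ and write $(a_1,\kappa)=(s\lambda,t\lambda)$ with $s+t=1$. By induction, $a_j=r_j\kappa=r_jt\lambda$ for $j\ge2$, where $\sum_{j\ge2}r_j=1$. As $s+\sum_{j\ge2}r_jt=1$, the claim follows.

So the elements of $\lambda*U$ are exactly the sums $\sum_js_j\lambda u_j$ with $\sum_js_j=1$, and these form $\cv{\lambda U}$. In the right case the symmetric argument gives the sums $\sum_j\lambda s_ju_j$, which form $\lambda\cv U$.
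\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (1). By Lemma~\ref{lem:norm}, $S$ is admissible. Equation~\eqref{eq:can} and Lemmas~\ref{lem:norm} and~\ref{lem:basic} give
\[
\delta_X(\Phi)=\sum_{A\in\supp\Phi}\Phi(A)*A=\sum_{A\in\supp\Phi}\cv{\Phi(A)A}=\cv{\ch(\Phi)}.
\]
This is (2), and (2) implies (3) by Theorem~\ref{thm:canonical}.

Assume (3). Let $a,b\ne0$ and $\lambda=a+b$. With four distinct generators, put
\[
\Phi=a\gen{\{x_1,y_1\}}+b\gen{\{x_2,y_2\}},
\]
so that $ax_1+by_2\in\gamma(\Phi)$. The map $x_i\mapsto x$, $y_i\mapsto y$ sends $\Phi$ to $\lambda\gen{\{x,y\}}$. By naturality,
\[
ax+by\in\gamma(\lambda\gen{\{x,y\}})=\cv{\{\lambda x,\lambda y\}}.
\]
Thus $(a,b)=(s\lambda,t\lambda)$ with $s+t=1$.

Next, evaluate~\eqref{W3} at $a\gen{b\gen\emptyset}$. Since $\gamma(\kappa\gen\emptyset)=\emptyset$ for all $\kappa\ne0$, the right-hand side is empty. The left-hand side is $\gamma(ab\gen\emptyset)$, and $\gamma(0)=\{0\}$. Hence $ab\ne0$.
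\end{proof}

\section{The Weak Lifting}

For positive semifields, \cite[Theorem 4.1]{BS} identifies the weak lifting with the convex subsets under the \emph{pointwise operations}. These are the zero $\{0\}$, the sum $U+V$, and the action given by $\lambda\cdot U=\lambda U$ for $\lambda\ne0$ and $0\cdot U=\{0\}$. It is also observed there that the carrier is the same for all admissible semirings. What changes in general is the action.

\begin{thm}\label{thm:lift}
\leavevmode
\begin{enumerate}
\item If $S$ is admissible, the canonical weak lifting sends a semimodule to its convex subsets, with zero $\{0\}$, sum $U+V$ and action $\lambda*U$.
\item For an arbitrary $S$, the convex subsets of every semimodule form a semimodule under the pointwise operations if and only if $S$ is right normalisable and has no zero divisors. In that case this semimodule is the canonical weak lifting.
\end{enumerate}
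\end{thm}
\begin{proof}
(1) Let $a\colon\Sm M\to M$ be the structure map, which is linear. By~\eqref{eq:can} and Lemma~\ref{lem:basic}, $\Pw a\circ\delta_M$ sends $\sum_i\lambda_i\gen{U_i}$ to $\sum_i\lambda_i*U_i$, computed in $M$. This set is convex, and in particular $\cl(U)=\cv U$. Now apply Theorem~\ref{thm:garner}.

(2) If $S$ satisfies the condition, Lemma~\ref{lem:norm} shows that it is admissible and that $\lambda*U=\lambda\cdot U$ for convex $U$. So (1) applies.

Conversely, suppose the pointwise operations give a semimodule. Let $a,b\ne0$ and $U=\Delta(1)\subseteq S^2$. Then
\[
(a,b)=a(1,0)+b(0,1)\in a\cdot U+b\cdot U=(a+b)\cdot U.
\]
This excludes $a+b=0$ and gives $(a,b)=((a+b)s,(a+b)t)$ with $s+t=1$. Finally, $(ab)\cdot\emptyset=a\cdot(b\cdot\emptyset)=\emptyset$, so $ab\ne0$.
\end{proof}

By Example~\ref{ex:ordinals}, the convex closure formula and the pointwise description of the lifting can each hold without the other.

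\section{Presenting the Composite Monad}

For admissible $S$, the composite monad $\PcS$ sends $X$ to the set of convex subsets of $\Sm X$. Its semimodule operations are those of Theorem~\ref{thm:lift}(1), and its joins are convex closures of unions.

Let $\Th$ be the theory of semimodules that are complete semilattices and satisfy (J1) and (J2). Let $\Th_f$ be the theory of semimodules that are semilattices with bottom and satisfy (D1)--(D4). Let $\Th^*$ be obtained from $\Th$ by replacing (J2) with
\begin{equation}\tag{J2$^*$}\label{J2s}
\lambda\Sup U=\Sup(\lambda*U).
\end{equation}
As an equation scheme, this equates $\lambda\Sup_{i\in I}x_i$ with the join of all $\sum_i\phi(i)x_i$, where $\phi\in\Sm I$ has weight $\lambda$.

In the free algebra on $X$ of such a theory, every $\phi\in\Sm X$ denotes an element. We say that the theory \emph{presents convex sets} if, for every $X$, each element of this algebra is $\Sup U$ for some $U\subseteq\Sm X$, and
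\[
\Sup U=\Sup V\iff\cv U=\cv V.
\]
For theories with finite joins, $U$ and $V$ are required to be finite. For positive semifields, \cite[Theorems 5.5 and 6.5]{BS} show that $\Th$ and $\Th_f$ have this property.

\begin{thm}\label{thm:pres}
For every admissible $S$, the algebras of $\PcS$ are the $\Th^*$-algebras, and $\Th^*$ presents convex sets.
\end{thm}
\begin{proof}
By~\eqref{eq:can}, condition~\eqref{eq:pentagon} reads
\begin{equation}\label{eq:deltaalg}
\sum_i\lambda_i\Sup U_i=\Sup\Bigl(\sum_i\lambda_i*U_i\Bigr).
\end{equation}
The case of one summand is~\eqref{J2s}, which for $\lambda=1$ gives $\Sup U=\Sup\cv U$. The case of two summands then gives
\[
\Sup U+\Sup V=\Sup(\cv U+\cv V)=\Sup\cv{U+V}=\Sup(U+V),
\]
which is (J1). Conversely, (J1) and~\eqref{J2s} imply~\eqref{eq:deltaalg} by induction on the number of summands.

By Theorem~\ref{thm:garner}, the free $\Th^*$-algebra is therefore $\PcS X$. In it, $\phi$ denotes $\{\phi\}$ and $\Sup U$ denotes $\cv U$.
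\end{proof}

The original axioms have a smaller range. To find it we use the following form of~\eqref{eq:intro}.

\begin{lem}\label{lem:mono}
Let $M$ be a partially ordered semimodule, meaning that addition and multiplication by each scalar are monotone. If $m$ is an upper bound of $U$, then $\lambda m$ is an upper bound of $\lambda*U$. In particular, $U$ and $\cv U$ have the same upper bounds.
\end{lem}
\begin{proof}
We have $\sum_jt_ju_j\le\sum_jt_jm=\lambda m$.
\end{proof}

Every $\Th$-algebra is a $\Th_f$-algebra, and the lemma applies to these by (D3) and (D4).

\begin{thm}\label{thm:exactpres}
For any semiring $S$, the theory $\Th$ presents convex sets if and only if $S$ is left normalisable and has no zero divisors.
\end{thm}
\begin{proof}
Suppose that $S$ satisfies the condition. The identity $\Sup\cv U=\Sup U$ holds in $\Th^*$-algebras, and also in $\Th$-algebras by Lemma~\ref{lem:mono}. In both, Lemma~\ref{lem:norm} then gives $\Sup(\lambda*U)=\Sup\lambda U$ for $\lambda\ne0$. For $\lambda=0$, axiom~\eqref{J2s} is trivial by positivity. So the two theories have the same algebras, and Theorem~\ref{thm:pres} applies.

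Conversely, suppose that $\Th$ presents convex sets, and work in the free algebra on $\{x,y\}$. We have $\bot\ne0$, because $\emptyset\ne\{0\}$. For $a,b\ne0$, axiom (D1) gives $(ab)\bot=a(b\bot)=\bot$. Since $0\cdot\bot=0$, it follows that $ab\ne0$.

If $a+b=\lambda$, then by~\eqref{eq:intro} the sets $\{\lambda x,\lambda y\}$ and $\{\lambda x,\lambda y,ax+by\}$ have the same join. They therefore have the same convex closure, and $(a,b)=(s\lambda,t\lambda)$ with $s+t=1$.
\end{proof}

\section{Finitely Generated Convex Sets}

Let $\PfcS X$ be the set of finitely generated convex subsets of $\Sm X$. This is a functor for every $S$, by Lemma~\ref{lem:basic}. For admissible $S$ it need not be closed under the multiplication of $\PcS$.

\begin{thm}\label{thm:fin}
Let $S$ be admissible. Then $\PfcS$ is a submonad of $\PcS$ if and only if every $\Delta(\lambda)\subseteq S^2$ is finitely generated.

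In that case, choose finite sets $G_\lambda$ with $(\lambda,0)\in G_\lambda$ and $\cv{G_\lambda}=\Delta(\lambda)$. Let $\Th_f^*$ be obtained from $\Th_f$ by replacing \emph{(D3)} with
\begin{equation}\tag{D3$^*$}\label{D3s}
\lambda(x\sqcup y)=\Sup_{(a,b)\in G_\lambda}(ax+by).
\end{equation}
Then $\Th_f^*$ presents convex sets, and its monad is $\PfcS$.
\end{thm}
\begin{proof}
If $\PfcS$ is a submonad, substitute $\cv{\{x,y\}}=\Delta(1)$ for $z$ in $\{\lambda z\}$. The result is $\lambda*\Delta(1)=\Delta(\lambda)$, which must then be finitely generated. For the converse, fix the sets $G_\lambda$. We proceed in three steps.

\emph{The axioms hold in $\Th^*$-algebras.} Axioms (D1), (D2) and (D4) are instances of~\eqref{J2s} and (J1). For~\eqref{D3s}, let $h$ be the linear map $(a,b)\mapsto ax+by$. Then $\lambda*\{x,y\}=h[\Delta(\lambda)]=\cv{h[G_\lambda]}$, and this set has the same join as $h[G_\lambda]$.

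\emph{Every term is provably a finite join of linear combinations.} Such joins include the variables and the constants, and they are closed under $\sqcup$. They are closed under $+$ by (D2) and (D4). Closure under all scalars follows by induction on the number of combinations in the join. For none, use (D1) or $0\cdot\bot=0$. For one, there is nothing to prove. For $\phi\sqcup t$, axiom~\eqref{D3s} gives a join of terms $a\phi+bt$, and the induction hypothesis applies to each $bt$.

\emph{Joins with the same convex closure are provably equal.} In a $\Th_f^*$-algebra, addition is monotone by (D4). Scalars are monotone too: if $x\le y$, then $\lambda y=\lambda(x\sqcup y)\ge\lambda x$, because $(\lambda,0)\in G_\lambda$. By Lemma~\ref{lem:mono}, $\cv U=\cv V$ implies $\Sup U=\Sup V$ for finite $U,V\subseteq\Sm X$.

By the first step, interpreting terms in $\PcS X$ defines a monad map from the monad of $\Th_f^*$ to $\PcS$. It sends $\Sup U$ to $\cv U$. By the second step its image is $\PfcS$, and by the third it is injective.
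\end{proof}

\begin{cor}\label{cor:finpres}
For any semiring $S$, the theory $\Th_f$ presents convex sets if and only if $S$ is left normalisable and has no zero divisors.
\end{cor}
\begin{proof}
Under this condition we may take $G_\lambda=\{(\lambda,0),(0,\lambda)\}$, and then~\eqref{D3s} is (D3). The proof of necessity in Theorem~\ref{thm:exactpres} uses only finite joins and the axioms of $\Th_f$.
\end{proof}

\begin{exa}
The semiring $\N$ is admissible~\cite[Section 2]{BS} but not normalisable. Theorem~\ref{thm:fin} applies with $G_n=\Delta(n)$, giving axioms such as $2(x\sqcup y)=2x\sqcup(x+y)\sqcup2y$.
\end{exa}

\begin{exa}
The semiring $[0,\infty]$, with $0\cdot\infty=0$, is positive and has no zero divisors. Finite sums are refined as in $\Rp$. For an infinite sum it suffices, by symmetry, to note that $(\infty,b)=(\infty,b)+(\kappa,0)\in\Delta(\infty)+\Delta(\kappa)$. Condition (E) is trivial if a factor is zero, and follows by division if a factor is invertible. The remaining case follows from $(a,\infty)=1\cdot(a,\infty)+\infty\cdot(0,\infty)$. So this semiring is admissible.

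However, in the convex closure of a finite subset of $S^2$ the finite first coordinates are bounded, whereas $\Delta(\infty)$ contains every $(a,\infty)$. Hence $\PfcS$ is not a submonad of $\PcS$.
\end{exa}

\section{All Weak Distributive Laws of \texorpdfstring{$\Pf$}{Pf} over \texorpdfstring{$\Sm$}{S}}

We now turn to the problem posed at the end of~\cite[Section 6]{BS}. The proof applies to $\Pw$ as well, so we include that case, although it already follows from~\cite{GHNSW} and~\cite{CHJ}.

\begin{thm}\label{thm:class}
Let $S$ be any semiring and let $K$ be $\Pw$ or $\Pf$. The weak distributive laws $\Sm K\to K\Sm$ are exactly the following.
\begin{enumerate}
\item The canonical law~\eqref{eq:can}. It occurs if and only if $S$ is admissible and, when $K=\Pf$, every $\Delta(\lambda)$ is finite.
\item The \emph{summation law}
\[
\sum_i\lambda_i\gen{A_i}\longmapsto\Bigl\{\sum_i\lambda_i\sum_{x\in A_i}x\Bigr\}.
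\]
It occurs if and only if $K=\Pf$ and $1+1=1$ in $S$.
\end{enumerate}
\end{thm}

The two laws are always different, since they send $\gen\emptyset$ to $\emptyset$ and $\{0\}$, respectively. The second is one of the \emph{trivial} laws that Goy~\cite[Section 2.2]{Goy} obtains from monad maps. For $\Bool$ it is the finite version of the law in~\cite[Appendix A]{BS}. The new assertion is that the list is complete.

\begin{cor}\label{cor:composite}
For any semiring $S$, the functor $\PfcS$ is isomorphic to the functor of the composite monad of some weak distributive law $\Sm\Pf\to\Pf\Sm$ if and only if $S$ is admissible and every $\Delta(\lambda)$ is finite. If $S$ is left normalisable and has no zero divisors, this happens if and only if $S$ is finite.
\end{cor}
\begin{proof}
For the summation law, $\cl(U)=\{\sum_{u\in U}u\}$, so the composite functor is $\Sm$. It is not isomorphic to $\PfcS$, because $\Sm\emptyset$ has one element and $\PfcS\emptyset$ has two. If the canonical law restricts to $\Pf$, then convex closures of finite sets are finite, and the composite is $\PfcS$. This proves the first claim.

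For the second, it suffices to show that a left normalisable $S$ with $\Delta(1)$ finite is itself finite. The set $I$ of summands of $1$ is finite, and it is closed under products and under taking summands. Given $\lambda\in S$, normalising $(1,\lambda)$ gives $s\in I$ with $s(1+\lambda)=1$. We have $s^n=s^{n+k}$ for some $n,k\ge1$. Multiplying on the right by $(1+\lambda)^n$ gives $s^k=1$. Hence $1+\lambda=s^{k-1}\in I$, and so $\lambda\in I$.
\end{proof}

\begin{cor}\label{cor:semifield}
Let $S$ be a semifield. The number of weak distributive laws $\Sm\Pf\to\Pf\Sm$ is two if $S=\Bool$, one if $1+1=1$ and $S\ne\Bool$, and zero if $1+1\ne1$. The monad $\PfcS$ arises from such a law only for $S=\Bool$.
\end{cor}
\begin{proof}
Both laws occur for $\Bool$. Suppose the canonical law occurs for $S$. Then $S$ is a positive semifield, and it is finite by Corollary~\ref{cor:composite}. The sum $w$ of all its elements is non-zero, and $gw=w$ for every $g\ne0$. So $S=\{0,1\}$, and positivity forces $1+1=1$.
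\end{proof}

\subsection{Proof of Theorem~\ref{thm:class}}
Fix a weak distributive law $\delta\colon\Sm K\to K\Sm$. We write $\mu$ for $\mu^{\Sm}$. By~\eqref{W1}, $\delta(0)=\{0\}$ and $\delta(\lambda\gen{\{x\}})=\{\lambda x\}$. Evaluating~\eqref{W3} at $\lambda\gen\Phi$ gives
\begin{equation}\label{eq:scal}
\delta(\lambda\Phi)=\mu\bigl[\delta(\lambda\gen{\delta(\Phi)})\bigr].
\end{equation}
The key step is to show that $\delta$ turns sums into pointwise sums.

\begin{lem}\label{lem:add}
For all $\Phi,\Psi\in\Sm KX$ we have $\delta(\Phi+\Psi)=\delta(\Phi)+\delta(\Psi)$.
\end{lem}
\begin{proof}
For $U,V\in K\Sm X$, put $U\oplus V=\mu[\delta(\gen U+\gen V)]$. This operation is commutative. Evaluating~\eqref{W3} at $\gen\Phi+\gen\Psi$ gives
\begin{equation}\label{eq:oplus}
\delta(\Phi+\Psi)=\delta(\Phi)\oplus\delta(\Psi),\qquad\text{and so}\qquad\delta(\Phi)\oplus\{0\}=\delta(\Phi).
\end{equation}
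If $h\colon\Sm X\to\Sm Y$ is linear, then $h\circ\mu=\mu\circ\Sm h$. By naturality of $\delta$, it follows that
\begin{equation}\label{eq:lin}
h[U\oplus V]=h[U]\oplus h[V].
\end{equation}

Let $r\colon X\kto Y$ and let $W$ be a set. Identify $\Sm(Y+W)$ with $\Sm Y\times\Sm W$, and likewise for $X$. We claim that
\begin{equation}\label{eq:frame}
\widehat{r+\id_W}\,(\phi,\omega)=\widehat r(\phi)\times\{\omega\}.
\end{equation}
Call the left-hand side $L$, and put $U=\widehat r(\phi)$. Split $(\phi,\omega)$ as $(\phi,0)+(0,\omega)$. By~\eqref{eq:oplus}, naturality and~\eqref{W1},
\[
L=(U\times\{0\})\oplus\{(0,\omega)\}.
\]
Apply~\eqref{eq:lin} to the two linear projections $p$ onto $\Sm Y$ and $q$ onto $\Sm W$. First, $p[L]=U\oplus\{0\}=U$. If $U$ is empty, then so is $L$. Otherwise $q[L]=\{0\}\oplus\{\omega\}=\{\omega\}$. Both uses of $\{0\}$ as a unit are justified by~\eqref{eq:oplus}, since $U$ and $\{\omega\}$ are values of $\delta$. This proves~\eqref{eq:frame}, and the same holds with the two summands exchanged.

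Now let $m\colon KX\kto X$ be the identity function of $KX$, so that $\widehat m=\delta_X$. The copairing $[m,m]$ is the Kleisli composite of
\[
m+\id\colon KX+KX\kto X+KX,\qquad \id+m\colon X+KX\kto X+X
\]
and the codiagonal $X+X\to X$. By definition, $\widehat{[m,m]}$ sends $(\Phi,\Psi)$ to $\delta(\Phi+\Psi)$. Computing it factor by factor with~\eqref{eq:frame}, we obtain first $\delta(\Phi)\times\{\Psi\}$, then $\delta(\Phi)\times\delta(\Psi)$, and finally $\delta(\Phi)+\delta(\Psi)$.
\end{proof}

It remains to compute the sets $\delta(\lambda\gen A)$, and we start with $A=\emptyset$. By naturality along $\emptyset\to X$, the set $\delta(\lambda\gen\emptyset)$ is $\emptyset$ or $\{0\}$, independently of $X$. Let
\[
Z=\{\lambda\in S\mid\delta(\lambda\gen\emptyset)=\{0\}\},
\]
and note that $0\in Z$.

\begin{lem}\label{lem:Z}
Either $Z=S$ or $Z=\{0\}$.
\end{lem}
\begin{proof}
If $1\in Z$, then~\eqref{eq:scal} gives $\delta(\lambda\gen\emptyset)=\mu[\delta(\lambda\gen{\{0\}})]=\{0\}$ for every $\lambda$.

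Suppose that $1\notin Z$ and $\lambda\in Z$. Put $\Phi=\gen\emptyset+\gen{\{y\}}$. Lemma~\ref{lem:add} gives $\delta(\Phi)=\emptyset$ and $\delta(\lambda\Phi)=\{\lambda y\}$. On the other hand, \eqref{eq:scal} gives $\delta(\lambda\Phi)=\mu[\delta(\lambda\gen\emptyset)]=\{0\}$. Hence $\lambda=0$.
\end{proof}

\begin{lem}\label{lem:point}
Let $A\in KX$ and $x\in A$. Then $\delta(\lambda\gen A)\subseteq\lambda*A$, and
\begin{equation}\label{eq:point}
\{\phi(x)\mid\phi\in\delta(\lambda\gen A)\text{ and }\phi(y)\in Z\text{ for all }y\ne x\}=\{\lambda\}.
\end{equation}
\end{lem}
\begin{proof}
By naturality along $A\hookrightarrow X$, we may assume that $X=A$. Naturality along $A\to\{x\}$ shows that every $\phi\in\delta(\lambda\gen A)$ has weight $\lambda$, which is the first claim.

Define $s\colon\{x\}\kto A$ by $s(x)=A$. Define $r\colon A\kto\{x\}$ by $r(x)=\{x\}$ and $r(y)=\emptyset$ for $y\ne x$. Then $s$ followed by $r$ is the identity, so
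\[
\{\lambda x\}=\bigcup_{\phi\in\delta(\lambda\gen A)}\widehat r(\phi).
\]
By Lemma~\ref{lem:add}, $\widehat r(\phi)=\{\phi(x)x\}$ if $\phi(y)\in Z$ for all $y\ne x$, and $\widehat r(\phi)=\emptyset$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We consider the two cases of Lemma~\ref{lem:Z}.

\emph{Case $Z=\{0\}$.} By Lemma~\ref{lem:point}, $\lambda x\in\delta(\lambda\gen A)$ for all $\lambda$ and all $x\in A$. If $x_j\in A$ and $\sum_jt_j=\lambda$, Lemma~\ref{lem:add} then gives
\[
\sum_jt_jx_j\in\sum_j\delta(t_j\gen A)=\delta(\lambda\gen A).
\]
So $\delta(\lambda\gen A)=\lambda*A$ for non-empty $A$. The same equality holds for $A=\emptyset$, because $Z=\{0\}$. By additivity, $\delta$ is given by~\eqref{eq:can}.

For $A=\{x,y\}$ we have $\delta(\lambda\gen A)=\Delta(\lambda)$, which must be finite if $K=\Pf$. The equality $\delta(0)=\{0\}$ now says that $S$ is positive, and Lemma~\ref{lem:add} says that it is refinable. Equation~\eqref{eq:scal} with $\Phi=\kappa\gen A$ is (E). With $\Phi=\kappa\gen\emptyset$, it shows that $\lambda\kappa\notin Z$ whenever $\lambda,\kappa\ne0$. Thus $S$ is admissible.

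\emph{Case $Z=S$.} Let $A\ne\emptyset$. By~\eqref{eq:point}, the set $\delta(\lambda\gen A)$ is non-empty and each of its elements takes the value $\lambda$ at every point of $A$. Supports are finite, so taking $\lambda=1$ shows that $A$ is finite. Hence $K=\Pf$, and $\delta(\lambda\gen A)=\{\lambda\sum_{x\in A}x\}$. This also holds for $A=\emptyset$, so $\delta$ is the summation law by additivity. The element $x+y$ of $\delta(\gen{\{x,y\}})$ has weight $1$, whence $1+1=1$.

\emph{Existence.} For admissible $S$, the canonical law exists by Theorem~\ref{thm:canonical}. If all $\Delta(\lambda)$ are finite, then $\lambda*A$ is finite for finite $A$, since each coefficient is a summand of $\lambda$. The law then restricts to the submonad $\Pf$.

If $1+1=1$, let $h_X\colon\Sm\Pf X\to\Sm X$ be the linear map with $h\gen A=\sum_{x\in A}x$. Addition is idempotent, so $h$ is natural and $h\gen{\bigcup\mathcal A}=\sum_{A\in\mathcal A}h\gen A$. For $\delta(\Phi)=\{h(\Phi)\}$, this last identity gives~\eqref{W2}. The identity $h\gen{\{x\}}=x$ gives~\eqref{W1}, and the linearity of $h$ gives~\eqref{W3}.
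\end{proof}

\subsection{Dropping the multiplication axioms}
One might hope to recover a law for $\Rp$ by weakening the definition further. The next result shows that naturality and~\eqref{W1} are already incompatible. Its proof adapts the identification of variables in Plotkin's counterexample~\cite{VW}, with a counting argument in place of the second unit axiom.

\begin{prop}\label{prop:nogo}
Suppose that $1+1\ne1$ and that every positive integer is invertible in $S$, as happens in any non-idempotent positive semifield. Then no natural transformation $\Sm\Pf\to\Pf\Sm$ satisfies~\eqref{W1}. The same holds with the finite distribution monad in place of $\Sm$.
\end{prop}
\begin{proof}
Let $B\subseteq S$ be the additive monoid of summands of positive integers. Multiplication by each positive integer is an automorphism of $B$, so the Grothendieck group of $B$ is a rational vector space. The class of $1$ is non-zero. Otherwise $1+b=b$ for some $b\in B$, so $1+n=n$ for some positive integer $n$; this gives $n+n=n$ and hence $1+1=1$. So there is an additive map $\ell\colon B\to\mathbb Q$ with $\ell(1)=1$.

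Suppose that $\delta$ is such a transformation. The set $Q=\delta(\gen{\{x,y\}})$ is finite; choose $N>|Q|$. Let $A_1,\dots,A_N$ be disjoint three-element sets, and put $\Phi=\sum_iN^{-1}\gen{A_i}$. Collapse each $A_i$ to a point. Naturality and~\eqref{W1} show that there is some $\phi\in\delta(\Phi)$, and that it has weight $N^{-1}$ on every $A_i$. Its values thus lie in $B$. For $C\subseteq\bigcup_iA_i$, put $w(C)=\sum_{z\in C}\ell(\phi(z))$.

Each $A_i$ has non-empty proper subsets $C_i,C_i'$ with $w(C_i)<w(C_i')$. Otherwise its singletons and two-element subsets would all have the same value, forcing $w(A_i)=0$ rather than $1/N$.

For $0\le k\le N$, let $f_k$ send
\[
E_k=C_1'\cup\dots\cup C_k'\cup C_{k+1}\cup\dots\cup C_N
\]
to $x$ and all other points to $y$. It maps each $A_i$ onto $\{x,y\}$, so it sends $\Phi$ to $\gen{\{x,y\}}$. By naturality, $\Sm f_k(\phi)\in Q$. The coefficient of $x$ in this element has image $w(E_k)$ under $\ell$, and $w(E_k)$ increases strictly with $k$. So $|Q|\ge N+1$, a contradiction.

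All combinations used have weight $1$. The argument therefore applies to distributions, with $\ell$ the inclusion of $\Rp$ in $\mathbb R$.
\end{proof}

\section{Conclusions: Related and Future Work}

The closest work is~\cite{BS}, from which we take the choice sets $\ch(\Phi)$, the axioms of Table~\ref{tab:axioms} and the derivation of convexity from distributivity. That paper builds on the convex powerset of Jacobs~\cite{Jac}, on the criteria of Clementino, Hofmann and Janelidze~\cite{CHJ}, and on the law for probability distributions of Goy and Petri\c san~\cite{GP}. The normal form argument in Theorem~\ref{thm:fin} is in the spirit of the presentation of convex sets of distributions by Bonchi, Sokolova and Vignudelli~\cite{BSV}. Normalisation is the familiar operation behind conditioning, and we claim no novelty for the notion itself. Our contribution is that it gives the exact range of the results of~\cite{BS}.

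On the classification side, Goncharov et al.~\cite{GHNSW} treat all accessible functors but work over the full powerset monad. The step in Lemma~\ref{lem:point}, which enlarges a point to a set and then deletes the new points, is also used in their study of local monotonicity. Aristote~\cite{Ari} characterises monotone weak laws over lifted powerset monads in categories of algebras. Theorem~\ref{thm:class} assumes no monotonicity, and to our knowledge its case $K=\Pf$ is new.

Lemmas~\ref{lem:Z} and~\ref{lem:point} depend on the empty set, so Theorem~\ref{thm:class} does not cover the non-empty powerset monads that correspond to the setting of~\cite{Jac}. Proposition~\ref{prop:nogo} does apply to non-empty finite subsets, as its proof uses no others. Another natural continuation is to classify weak laws of $\Pf$ over other finitary monads, where Lemma~\ref{lem:add} has no evident counterpart.

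\end{document}
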